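\documentclass[pra,twocolumn,a4paper]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\rss}{\rho_\mathrm{ss}}

\begin{document}
\title{Exact steady state of the atom--photon pair laser for arbitrary decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the atom--photon pair laser of Salzburger and Ritsch, in which a driven atomic source mode feeds a cavity mode and a matter-wave mode pairwise. The known exact steady states of this type of oscillator require the two laser modes to decay at the same rate. With the source mode eliminated, we obtain the steady state in closed form for arbitrary decay rates, detunings, and pump strength. It is a pure twin state whose halves are attenuated with complementary transmissions. The three-mode steady state converges to it when the source mode becomes fast compared with just one of the laser modes. The solution shows that the two modes are entangled at every pump strength and that the atom beam is statistically the time reverse of the light beam. We find a necessary and sufficient condition under which the noise reduction in the number difference can exceed the $50\%$ obtained for equal rates. The reduction reaches $89\%$ at macroscopic occupation and can approach $100\%$ at strong coupling, where the atomic mode tends to a Fock state.
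\end{abstract}

\maketitle

\section{Introduction}
Since the first observation of twin beams from an optical parametric oscillator \cite{Heidmann87}, creating quanta in pairs has been a standard way to obtain correlations beyond the classical limit. Salzburger and Ritsch carried this idea over to matter waves \cite{SR1,SR2}. In their atom--photon pair laser, a Raman transition moves an atom from an upper to a lower vibrational band and adds a photon to a cavity mode. The atoms in the upper band play the part of the pump field of a nondegenerate parametric oscillator.

Reference \cite{SR2} predicts a threshold, sub-Poissonian statistics, a violation of the Cauchy-Schwarz inequality, and a variance of the atom--photon number difference $50\%$ below the classical level. These results come from a truncated rate equation and from linearized stochastic equations, and the number statistics are worked out for equal decay rates of the two laser modes. In that case the value of $50\%$ is a general property of pair creation \cite{Graham84}. Mirror transmission and atomic out-coupling are unrelated processes, however, and their rates can differ by orders of magnitude.

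Equal rates are also required by the existing exact theories. McNeil and Gardiner \cite{McNeil83} found the steady state of the nondegenerate parametric oscillator, with the pump mode eliminated, from the potential conditions for the complex $P$-function. Kheruntsyan and Petrosyan \cite{Kheruntsyan00} obtained its Wigner function. The potential conditions fail when signal and idler are damped differently. More recently, Roberts and Clerk \cite{Roberts23} solved pair-driven Kerr models with any number of modes, and Chen and Clerk \cite{Chen26} used this solution to study limit cycles and their entanglement. Both works assume one common loss rate. Unequal rates have been treated by linearization \cite{Lane88} or without pump depletion \cite{Vendromin20}. To our knowledge no exact solution of the nonlinear problem with unequal rates has been given.

In this paper we derive that solution. It holds below, at, and above threshold and for any coupling strength. Two of its consequences are impossible at equal rates: the noise reduction in the number difference can exceed $50\%$, and the atomic mode can have a negative Wigner function. Other properties survive although the symmetry between the modes is lost. In particular, the two output beams have the same counting statistics and the same linewidth for any ratio of the decay rates.

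Our proof uses a form of quantum detailed balance \cite{Fagnola10} that is known in quantum optics as the coherent quantum absorber method \cite{Stannigel12} or as hidden time-reversal symmetry \cite{Roberts21}. The solutions of Refs.~\cite{Roberts23,Chen26} combine each mode with its copy on a balanced beam splitter. The new step is to use two unbalanced beam splitters with complementary transmissions, together with a time reversal that exchanges the atom and photon channels.

We introduce the model in Sec.~\ref{model} and solve it in Sec.~\ref{steady}. Section \ref{stat} treats the number statistics and the entanglement, and Sec.~\ref{output} the output beams. In Sec.~\ref{elim} we prove that the solution is the limit of the three-mode steady state, uniformly in the ratio of the decay rates.

\section{Model}
\label{model}
We use the model of Ref.~\cite{SR2} for pumping by tunneling, without heating of the lower band, and we allow for detunings. The operators $a$, $b$, and $c$ annihilate a cavity photon, an atom in the laser mode, and an atom in the source mode. Their number operators are $\hat n$, $\hat m$, and $\hat k$. With $\hbar=1$ the master equation is
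\begin{align}
\dot\rho={}&-i[H,\rho]+\kappa_a\mathcal D[a]\rho+\kappa_b\mathcal D[b]\rho+\kappa_c\mathcal D[c]\rho,\label{me3}\\
H={}&\Delta_a\hat n+\Delta_b\hat m+\Delta_c\hat k\nonumber\\
&+i\eta(a^\dagger b^\dagger c-abc^\dagger)+i\mu(c^\dagger-c),\nonumber
\end{align}
where $\mathcal D[L]\rho=2L\rho L^\dagger-L^\dagger L\rho-\rho L^\dagger L$. The coupling $\eta$, the pump strength $\mu$, and the decay rates are positive. We write $K_j=\kappa_j+i\Delta_j$ and $K=K_a+K_b$. The results will depend only on
\begin{gather}
p=\frac{\kappa_b}{\kappa_a+\kappa_b},\qquad q=\frac{\kappa_a}{\kappa_a+\kappa_b},\nonumber\\
s=\frac{KK_c}{\eta^2},\qquad x=\frac{\mu}{\eta\sqrt{pq}}.\label{par}
\end{gather}
The parameter $s$ can take any complex value outside $(-\infty,0]$. On resonance it is positive, and $\epsilon=x/|s|$ is then the pumping parameter $\mu/\mu_\mathrm{th}$ of Ref.~\cite{SR2}.

A fast source mode follows the laser modes according to $c\to(\mu-\eta ab)/K_c$. This leads to the standard two-mode equation of the parametric oscillator with pump depletion,
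\begin{gather}
\dot\rho=G\rho+\rho G^\dagger+\sum_{j=a,b,c}J_j\rho J_j^\dagger,\label{me2}\\
G=\lambda a^\dagger b^\dagger-\lambda^*ab-g\,\hat n\hat m-K_a\hat n-K_b\hat m.\nonumber
\end{gather}
Here $g=\eta^2/K_c=K/s$ and $\lambda=\eta\mu/K_c=gx\sqrt{pq}$, and the jump operators are
\begin{equation}
J_a=\sqrt{2\kappa_a}\,a,\quad J_b=\sqrt{2\kappa_b}\,b,\quad J_c=\sqrt{2\,\re g}\;ab.
\end{equation}
Sections \ref{steady} to \ref{output} treat Eq.~\eqref{me2} without further approximation.

We will need one bound on the occupation numbers. Let $\mathcal L^\dagger$ be the Heisenberg generator of Eq.~\eqref{me3}, and let $V=z^{\hat n+\hat m+2\hat k}$ with any $z>1$. The Raman and detuning terms commute with $V$. The losses of $a$ and $b$ contribute $-2(1-z^{-1})(\kappa_a\hat n+\kappa_b\hat m)V$ to $\mathcal L^\dagger V$, while the pump and the loss of $c$ contribute
\begin{equation*}
(1-z^{-2})V^{1/2}\left[z\mu(c+c^\dagger)-2\kappa_c\hat k\right]V^{1/2}.
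\end{equation*}
The bracket is at most $z^2\mu^2/\kappa_c-\kappa_c\hat k$, so that
\begin{equation}
\mathcal L^\dagger V\le\Big[\frac{(z^2-1)\mu^2}{\kappa_c}-\frac{z-1}{z}(\kappa_a\hat n+\kappa_b\hat m+\kappa_c\hat k)\Big]V.
\label{lyap}
\end{equation}
For Eq.~\eqref{me2} the bracket is replaced by $z(\lambda a^\dagger b^\dagger+\lambda^*ab)-2\,\re g\,\hat n\hat m\le z^2\mu^2/(2\kappa_c)$, and Eq.~\eqref{lyap} holds with $\hat k$ omitted.

In both cases $\mathcal L^\dagger V\le\kappa_0(C-V)$, where $\kappa_0=\min(\kappa_a,\kappa_b,\kappa_c)$ and $C$ depends only on $z$ and on an upper bound for $\mu^2/(\kappa_c\kappa_0)$. This is the usual criterion for conservation of probability and for the existence of a steady state \cite{Lyapunov}. It gives $\langle V\rangle_t\le C+e^{-\kappa_0t}\langle V\rangle_0$. States with finite $\langle V\rangle$ are dense and the evolution contracts the trace norm, so every steady state obeys
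\begin{equation}
\langle V\rangle\le C.\label{tail}
\end{equation}
The states with this property form a compact set in trace norm, and all their moments are uniformly bounded.

\section{Steady state for unequal decay rates}
\label{steady}
The complex $P$-representation \cite{qn} shows both the difficulty and the way around it. The Fokker-Planck equation for Eq.~\eqref{me2} is
\begin{equation}
\dot P=-\partial_\alpha(A_\alpha P)-\partial_\beta(A_\beta P)+\partial_\alpha\partial_\beta(\Lambda P)+\mathrm{conj.},
\end{equation}
with $\Lambda=\lambda-g\alpha\beta$, $A_\alpha=-K_a\alpha+\beta^\dagger\Lambda$, and $A_\beta=-K_b\beta+\alpha^\dagger\Lambda$. The potential method assigns half of the mixed derivative to each of the two currents and requires both to vanish. This is consistent only if $\partial_\alpha(A_\alpha/\Lambda)=\partial_\beta(A_\beta/\Lambda)$, which means $K_a=K_b$.

Suppose we divide the mixed derivative in the ratio $q:p$ instead and require
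\begin{equation}
A_\alpha P=q\,\partial_\beta(\Lambda P),\qquad A_\beta P=p\,\partial_\alpha(\Lambda P).
\end{equation}
The consistency condition becomes $pK_a=qK_b$. Its real part holds by Eq.~\eqref{par}, and its imaginary part fixes a rotating frame. The formal solution is
\begin{equation}
P\propto\Lambda^{s-1}(\Lambda^\dagger)^{s^*-1}\exp\left(\alpha^\dagger\alpha/p+\beta^\dagger\beta/q\right).
\end{equation}
It suggests a pure state attenuated with transmissions $p$ and $q$. We use this only as a guide and give the proof in the Fock basis, where no integration contours are needed.

\subsection{Exact solution}
Consider the twin state
\begin{equation}
|\psi\rangle=\frac1{\sqrt Z}\sum_{N=0}^\infty\psi_N|N,N\rangle,\qquad\psi_N=\frac{x^N}{(s+1)_N},
\label{psi}
\end{equation}
where $(s+1)_N=(s+1)\cdots(s+N)$ and $Z={}_1F_2(1;s+1,s^*+1;x^2)$. We pass the photons through a beam splitter of transmission $p$ and the atoms through one of transmission $q$. The amplitude for keeping $n$ photons and $m$ atoms, while losing $m'$ photons and $n'$ atoms, is $Z^{-1/2}$ times
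\begin{equation}
\langle n,m|\Omega|n',m'\rangle=\phi_N\chi,\qquad\chi=\sqrt{\frac{p^{n+n'}q^{m+m'}}{n!\,m!\,n'!\,m'!}},
\label{Omega}
\end{equation}
if $n+m'=m+n'=N$, and it is zero otherwise. The coefficients $\phi_N=N!\,\psi_N$ satisfy
\begin{equation}
(N+s)\phi_N=xN\phi_{N-1},\qquad N\ge1.\label{rec}
\end{equation}
The state of the transmitted modes is
\begin{equation}
\rss=\Omega\Omega^\dagger/Z.\label{rss}
\end{equation}
The matrix $\Omega$ is symmetric, $\Omega^T=\Omega$, and its elements decay faster than any exponential. The latter property justifies the operator products below.

We first let the jump operators act on $\Omega$. With $\chi$ as in Eq.~\eqref{Omega} we have
\begin{align*}
\langle n,m|a\Omega|n',m'\rangle&=\sqrt p\,\phi_N\chi,\\
\langle n,m|\Omega b^\dagger|n',m'\rangle&=\sqrt q\,\phi_N\chi
\end{align*}
for $n+m'+1=m+n'=N$, and both vanish otherwise. Since $\kappa_ap=\kappa_bq$ and $b^\dagger=b^T$, this is the first of the relations
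\begin{equation}
J_a\Omega=\Omega J_b^T,\quad J_b\Omega=\Omega J_a^T,\quad J_c\Omega=\Omega J_c^T.
\label{jumps}
\end{equation}
The second is its transpose, and the third follows by applying the first two in succession.

Next we show that
\begin{equation}
G\Omega=\Omega G^T.\label{GOmega}
\end{equation}
The terms with $\lambda^*$ agree by the third of Eqs.~\eqref{jumps}. Both sides conserve $\hat n-\hat m$, so we may put $n-n'=m-m'=\ell$. With $N=n+m'$ we then have
\begin{equation}
nm-n'm'=\ell(n+m-\ell)=\ell N.
\end{equation}
The elements of $a^\dagger b^\dagger\Omega$ and $\Omega ab$ are $\phi_{N-1}\chi/\sqrt{pq}$ multiplied by $nm$ and $n'm'$, respectively. The element of $G\Omega-\Omega G^T$ is therefore
\begin{align}
&\chi\left[g(nm-n'm')(x\phi_{N-1}-\phi_N)-K\ell\phi_N\right]\nonumber\\
&\qquad=\chi g\ell\left[xN\phi_{N-1}-(N+s)\phi_N\right].\label{elem}
\end{align}
For $N\ge1$ this vanishes by Eq.~\eqref{rec}. For $N=0$ all four indices are zero and each term vanishes.

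Inserting $\Omega\Omega^\dagger$ into the right-hand side of Eq.~\eqref{me2} and using Eqs.~\eqref{jumps} and \eqref{GOmega}, we obtain
\begin{equation}
\Omega\Big(G+G^\dagger+\sum_jJ_j^\dagger J_j\Big)^T\Omega^\dagger=0,
\end{equation}
because the operator in parentheses is zero. This is our central result: \emph{the state \eqref{rss} is an exact steady state of Eq.~\eqref{me2} for all decay rates, detunings, couplings, and pump strengths.}

The calculation also admits a Kerr term $U(\hat n+\hat m)^2$ in the Hamiltonian. It adds $-4iU\ell N\phi_N\chi$ to Eq.~\eqref{elem}, so Eq.~\eqref{rss} stays stationary with $s=K/(g+4iU)$ and $x=\lambda/[\sqrt{pq}\,(g+4iU)]$. For $g=0$ at fixed $\lambda$ and for $p=q$, this is the two-mode solution of Ref.~\cite{Chen26}, which is thereby extended to unequal losses. We set $U=0$ from here on.

\subsection{Uniqueness}
Suppose there were two different steady states. The evolution is positive and trace preserving, so the positive and negative parts of their difference are stationary as well. We would thus have steady states $\rho_1$ and $\rho_2$ with orthogonal supports.

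The quantum-jump expansion \cite{qn} expresses the state at time $T$ as a sum and integral of the positive operators $W\rho(0)W^\dagger$, where
\begin{equation}
W=e^{G(T-t_r)}J_{j_r}\cdots e^{G(t_2-t_1)}J_{j_1}e^{Gt_1}.
\label{W}
\end{equation}
Let $u_i$ be an eigenvector of $\rho_i$ with nonzero eigenvalue. By Eq.~\eqref{tail} the norm $\|V^{1/2}u_i\|$ is finite for every $z$. By Eq.~\eqref{lyap} the propagator $e^{Gt}$ is a continuous semigroup in each of these norms, and a jump operator is bounded from one such norm to any with smaller $z$. Hence $Wu_i$ depends continuously on the times. Stationarity forces it to lie in the support of $\rho_i$. Letting $T\to0$, we find that all vectors $a^jb^lu_i$ lie in this support.

It follows that $e^{\alpha a+\beta b}u_1$ is orthogonal to $e^{-\alpha a-\beta b}u_2$ for all complex $\alpha$ and $\beta$. The series converge because Eq.~\eqref{tail} with $z=2$ gives $\|a^jb^lu_i\|\le\mathrm{const}\sqrt{j!\,l!}$. Thus every displacement operator has a vanishing matrix element between $u_1$ and $u_2$, which is impossible since the displacements act irreducibly.

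The steady state is therefore unique. The same argument, with $c$ included, applies to Eq.~\eqref{me3}.

\section{Number statistics and correlations}
\label{stat}
According to Eq.~\eqref{rss}, each normally ordered moment equals its value in $|\psi\rangle$, multiplied by $\sqrt p$ for every photon operator and by $\sqrt q$ for every atomic operator. The joint number distribution is
\begin{equation}
P_{n,m}=\sum_Nw_N\binom Nn\binom Nm p^{N+n-m}q^{N+m-n},
\end{equation}
where the pair distribution $w_N=|\psi_N|^2/Z$ obeys
\begin{equation}
\frac{w_N}{w_{N-1}}=\frac{x^2}{|N+s|^2}.\label{w}
\end{equation}
For given $N$, the numbers $n$ and $m$ are independent binomial variables.

Let $\bar N$ be the mean of $w_N$ and $F=\var(N)/\bar N$ its Fano factor. The means and Fano factors of the two modes are
\begin{gather}
\langle\hat n\rangle=p\bar N,\qquad\langle\hat m\rangle=q\bar N,\\
F_a=1+p(F-1),\qquad F_b=1+q(F-1).
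\end{gather}
For the single-mode and inter-mode correlation functions we find
\begin{gather}
g_a^{(2)}(0)=g_b^{(2)}(0)=1+\frac{F-1}{\bar N},\\
g^{a,b}=\frac{\langle\hat n\hat m\rangle}{\langle\hat n\rangle\langle\hat m\rangle}=g_a^{(2)}(0)+\frac1{\langle\hat n+\hat m\rangle}.
\end{gather}
The Cauchy-Schwarz inequality is thus violated for all parameters.

\subsection{Threshold and strong pumping}
A sharp threshold appears for $|s|\to\infty$. We write $s=|s|e^{i\varphi}$ and $N=|s|y$, and keep $\epsilon$ and $|\varphi|<\pi$ fixed. Stirling's formula gives, uniformly in $N$,
\begin{gather}
w_N\propto\frac{e^{2|s|\Phi(y)}}{|y+e^{i\varphi}|}\left[1+O(|s|^{-1})\right],\\
\Phi(y)=\int_0^y\ln\frac{\epsilon}{|y'+e^{i\varphi}|}\,dy'.\nonumber
\end{gather}
The only possible maxima of $\Phi$ are $y=0$ and
\begin{equation}
y_+=-\cos\varphi+\sqrt{\epsilon^2-\sin^2\varphi}.
\end{equation}
The second one dominates if $y_+>0$ and $\Phi(y_+)>0$. Since $\Phi''(y_+)=-(y_++\cos\varphi)/\epsilon^2$, Laplace's method then yields
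\begin{equation}
\frac{\bar N}{|s|}\to y_+,\qquad F\to\frac{\epsilon^2}{2y_+\sqrt{\epsilon^2-\sin^2\varphi}}.
\label{macro}
\end{equation}

For $\cos\varphi\ge0$ the threshold is continuous and lies at $\epsilon=1$. On resonance Eq.~\eqref{macro} reproduces the semiclassical occupations of Ref.~\cite{SR2}, and $F\to\epsilon/[2(\epsilon-1)]$. Both modes then become sub-Poissonian at $\epsilon=2$, whatever their decay rates. The case $\cos\varphi<0$ is the classically bistable regime \cite{Lugiato88}. There the occupation jumps at the value $\epsilon<1$ for which $\Phi(y_+)=0$.

For strong pumping at fixed $s$ we use the expansion \cite{DLMF}
\begin{equation}
Z=\mathrm{const}\times x^{-2\,\re s-1/2}e^{2x}\left[1+O(1/x)\right].
\end{equation}
It holds in a sector around the positive axis and may therefore be differentiated. From $\bar N=\frac x2\partial_x\ln Z$ and $\var(N)=\frac x2\partial_x\bar N$ we get $\bar N=x-\re s-\frac14+O(1/x)$ and
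\begin{equation}
F=\frac12+\frac{\re s+1/4}{2x}+O(x^{-2}).\label{strong}
\end{equation}
The atomic Fano factor tends to $1-q/2$. This is $3/4$ for equal rates and $1/2$ for slow atomic out-coupling, a limit studied for phonon lasers in Ref.~\cite{Loerch15}.

\subsection{Noise in the number difference}
We now turn to $\sigma=\var(\hat n-\hat m)/\langle\hat n+\hat m\rangle$, which is at least one for classical fields. For given $N$ the difference has mean $(p-q)N$ and variance $2pqN$. Hence
\begin{equation}
\sigma=2pq+(p-q)^2F=\frac12+(p-q)^2\Big(F-\frac12\Big).
\label{sigma}
\end{equation}
Equal rates always give $\sigma=1/2$. For unequal rates the question is whether $F$ can fall below $1/2$. By Eq.~\eqref{strong} it does so at strong pumping if $\re s<-1/4$.

Let us show that it never does if $\re s\ge-1/4$. For two independent variables $N$ and $N'$ with distribution $w_N$,
\begin{equation}
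2\var(N)-\bar N=\left\langle(N-N')^2-\tfrac12(N+N')\right\rangle.
\label{copies}
\end{equation}
We write $w_N=h_N(2x)^{2N}/(2N)!$. With $\nu=N-1/4$ and $s'=s+1/4$, Eq.~\eqref{w} gives
\begin{equation}
\frac{h_N}{h_{N-1}}=\frac{N(N-\frac12)}{|N+s|^2}=\frac{1-1/(16\nu^2)}{1+2\,\re s'/\nu+|s'|^2/\nu^2}.
\end{equation}
For $\re s'\ge0$ this ratio increases with $N$. At fixed $S=N+N'$, the product $h_Nh_{N'}$ is then an increasing function of $(N-N')^2$.

The conditional distribution of $N$ at fixed $S$ is proportional to $\binom{2S}{2N}h_Nh_{N'}$. Two increasing functions of the same variable have nonnegative covariance. The conditional mean of $(N-N')^2=(2N-S)^2$ is therefore at least its mean under the weights $\binom{2S}{2N}$ alone. For $S\ge2$ the latter is the binomial variance $S/2$, because $\sum_j(-1)^j\binom{2S}{j}(j-S)^2=0$. For $S=0$ it is $0$, and for $S=1$ it is $1>S/2$. Thus Eq.~\eqref{copies} is positive and $F>1/2$.

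In terms of the original parameters, \emph{a noise reduction of more than $50\%$ occurs at some pump strength if and only if $\kappa_a\ne\kappa_b$ and}
\begin{equation}
(\Delta_a+\Delta_b)\Delta_c>(\kappa_a+\kappa_b)\kappa_c+\frac{\eta^2}4.
\label{crit}
\end{equation}

The improvement can be large at macroscopic occupation. If we let $\varphi$ approach $\pi$ in Eq.~\eqref{macro}, we find
\begin{equation}
\Phi(y_+)\to1+\epsilon+\ln\epsilon,\qquad F\to\frac{\epsilon}{2(1+\epsilon)}.
\end{equation}
At $\epsilon=0.28$ the first expression is positive and the second equals $7/64$. For $\kappa_a=9\kappa_b$ this gives $\sigma\to1/4$, with both modes macroscopically occupied. For $\kappa_a\gg\kappa_b$ the noise reduction reaches $89\%$.

Still lower noise is possible near the resonances $s=-M$, with $M$ a positive integer, which were noted for uniform loss in Ref.~\cite{Roberts23}. They require a coupling $\eta^2$ that is large compared with $(\kappa_a+\kappa_b)\kappa_c$. For $s=-M+i\delta$ with small $\delta$, Eq.~\eqref{w} gives
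\begin{equation}
\frac{w_{M+j}}{w_M}\le\frac{x^{2j}}{(j!)^2},\qquad\frac{w_{M-j}}{w_M}=O\Big(\frac{\delta^2}{x^{2j}}\Big),
\end{equation}
the second relation for $1\le j\le M$. Choosing $\delta=x^{M+1}$ and $x\to0$, we get $w_M\to1$ and $F\to0$. The bound implied by Eq.~\eqref{sigma},
\begin{equation}
\sigma>\frac{2\kappa_a\kappa_b}{(\kappa_a+\kappa_b)^2},
\label{bound}
\end{equation}
is therefore optimal for every ratio $\kappa_a/\kappa_b\ne1$.

In this limit the atomic mode has fidelity $q^M$ with the Fock state $|M\rangle$. The fidelity tends to one for $\kappa_a\gg\kappa_b$, where the cavity is nearly empty and a small $\sigma$ reflects number squeezing of the atoms. The atomic Wigner function at the origin equals $(2/\pi)\sum_Nw_N(p-q)^N$. For odd $M$ it becomes negative whenever $\kappa_a>\kappa_b$, however small the asymmetry. At equal rates this cannot happen, since a loss of one half turns a Wigner function into a rescaled Husimi function. Wigner-negative and near-Fock steady states have been found by approximate or numerical methods in related optomechanical models \cite{Optomech}. Here they follow from a closed formula.

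\subsection{Atom--photon entanglement}
Separable states satisfy $|\langle ab\rangle|^2\le\langle\hat n\rangle\langle\hat m\rangle$ \cite{Hillery06}. From Eq.~\eqref{psi} we obtain
\begin{equation*}
\langle ab\rangle=\frac{\sqrt{pq}}x\sum_Nw_NN(N+s^*)=\frac{\sqrt{pq}}x\bar N(\bar N+F+s^*).
\end{equation*}
Summing $|N+s|^2w_N$ with the help of Eq.~\eqref{w} gives $|\bar N+s|^2+F\bar N=x^2+|s|^2w_0$. Together these yield
\begin{equation}
\frac{|\langle ab\rangle|^2}{\langle\hat n\rangle\langle\hat m\rangle}=1+\frac{|s|^2w_0+F(\bar N+F+2\,\re s)}{x^2}.
\end{equation}
For $\re s\ge-1/4$ we know that $F>1/2$, so the right-hand side exceeds one. In this range, which includes resonance, second moments detect the entanglement at every pump strength.

For general $s$ we use the partial transpose \cite{Peres96}. If it were positive, its block on $|n+1,n\rangle$ and $|n,n+1\rangle$ would require
\begin{equation*}
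r_n=\frac{|\langle n+1,n+1|\rss|n,n\rangle|}{\sqrt{P_{n+1,n}P_{n,n+1}}}\le1.
\end{equation*}
Equation \eqref{Omega} gives
\begin{equation}
r_n=\frac{\left|\sum_j\phi_{n+j+1}\phi_{n+j}^*(pq)^{j+1/2}/(j!)^2\right|}{\sum_j|\phi_{n+j+1}|^2(pq)^{j+1}/[j!(j+1)!]}.
\end{equation}
By Eq.~\eqref{rec} the ratio $\phi_N/\phi_{N-1}$ is bounded and tends to $x$. After dividing both sums by $|\phi_n|^2$, we may take the limit term by term and find
\begin{equation}
\lim_{n\to\infty}r_n=\frac{I_0(2\mu/\eta)}{I_1(2\mu/\eta)}>1,
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions. Hence \emph{the steady state is entangled for all parameters.} As for any coherence between different atom numbers, the atomic reservoir that defines $\mu$ serves as the phase reference.

\section{Output fields}
\label{output}
The relations that solved the stationary problem also constrain the emitted beams. An operator $W$ of the form \eqref{W} belongs to a record of emissions at times $t_1,\dots,t_r$ into the channels $j_1,\dots,j_r$. The numbers $\tr(W\rss W'^\dagger)$, for all pairs of records, are the density-matrix elements of the output fields in the interval $[0,T]$ \cite{qn}.

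Let $\widetilde W$ belong to the mirrored record, in which each time $t$ is replaced by $T-t$ and the channels $a$ and $b$ are exchanged. By Eq.~\eqref{GOmega}, $e^{G\tau}\Omega e^{G^T(t-\tau)}$ does not depend on $\tau$, so $e^{Gt}\Omega=\Omega e^{G^Tt}$. Using this and Eqs.~\eqref{jumps}, we move the factors of $W$ through $\Omega$ one at a time and get
\begin{equation}
W\Omega=\Omega\widetilde W^T=(\widetilde W\Omega)^T.
\end{equation}
Transposition preserves the scalar product $\tr(AB^\dagger)$. Therefore
\begin{equation}
\tr(W\rss W'^\dagger)=\tr(\widetilde W\rss\widetilde W'^\dagger).
\end{equation}
\emph{The quantum state of the two beams is unchanged when the order of time is reversed and atoms and photons are exchanged.}

Every correlation function of the atom beam can thus be measured on the light. In particular,
\begin{gather}
\langle b_\mathrm{out}^\dagger(\tau)b_\mathrm{out}(0)\rangle=\langle a_\mathrm{out}^\dagger(-\tau)a_\mathrm{out}(0)\rangle,\\
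g_b^{(2)}(\tau)=g_a^{(2)}(\tau).
\end{gather}
The two emission lines are mirror images of each other, and the intensity-noise spectra coincide. The atom and photon counts have the same distribution in a window of any length, including one that is short compared with the lifetime of the slower mode. This is a quantum counterpart of Burke's theorem, by which the departures from a reversible queue have the statistics of the time-reversed arrivals \cite{Burke56}.

The difference of the counts is governed by the familiar conservation law for twin beams \cite{Graham84,Lane88}. The state $\rss$ commutes with $\hat n-\hat m$, and only the jumps $J_a$ and $J_b$ change this quantity. The number of emitted photons minus the number of emitted atoms therefore equals the decrease of $n-m$ during the window. Its variance is at most $4\sigma\bar N$ for every $T$, whereas the shot noise grows linearly with $T$. The perfect noise suppression at zero frequency found in Ref.~\cite{SR2} thus holds without linearization, with an explicit bound on the residual noise.

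\section{Elimination of the source mode}
\label{elim}
The usual argument for Eq.~\eqref{me2} assumes that $\kappa_c$ greatly exceeds both other rates. This is a poor assumption for an atomic source mode and an optical cavity. For the steady state a weaker condition is enough.

We fix $x$, $s$, and the phases of $K$ and $K_c$, and denote the steady state of Eq.~\eqref{me3} by $\varrho$. We will show that
\begin{equation}
\varrho-\rss\otimes|0\rangle\langle0|\to0\quad\text{as}\quad\frac{\min(\kappa_a,\kappa_b)}{\kappa_c}\to0,
\label{limit}
\end{equation}
\emph{in trace norm and for all moments, uniformly in $\kappa_a/\kappa_b$.} The cavity may thus decay much faster than the source mode.

Equation \eqref{me3} is invariant under the phase rotations generated by $\hat n-\hat m$. Its unique steady state commutes with this operator and depends on $\Delta_a$ and $\Delta_b$ only through their sum. Using also the symmetry between $a$ and $b$, we may assume $\kappa_b\le\kappa_a$ and $\Delta_b=0$, and choose units with $\kappa_b=1$. Then $\kappa_c\to\infty$, $\eta^2$ is of order $\kappa_a\kappa_c$, and $\mu^2=O(\kappa_c)$.

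The bound \eqref{tail} is now uniform, so convergence in trace norm implies convergence of the moments. By compactness it suffices to consider sequences along which $\varrho$ converges and $\kappa_a$ either converges or tends to infinity.

In this section averages refer to $\varrho$, and $\|A\|^2=\langle A^\dagger A\rangle$. The Raman term conserves $\hat f=\hat n+\hat k$. Stationarity of $\langle\hat f\rangle$ gives $\kappa_a\langle\hat n\rangle+\kappa_c\langle\hat k\rangle=\mu\,\re\langle c\rangle\le\mu\langle\hat k\rangle^{1/2}$, and hence
\begin{equation}
\kappa_a\langle\hat n\rangle+\kappa_c\langle\hat k\rangle\le\mu^2/\kappa_c=O(1).
\label{flux}
\end{equation}
The source mode therefore tends to the vacuum.

\subsection{Comparable decay rates}
Let $\kappa_a$ converge, so that the parameters of Eq.~\eqref{me2} converge too. The operator $R=\mu-K_cc-\eta ab$ satisfies
\begin{gather*}
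\mathcal L^\dagger R=-K_cR-\eta Y,\\
Y=-Kab+\eta(\hat n+\hat m+1)c.
\end{gather*}
Since $R$ commutes with $a$, $b$, and $c$, we have $\mathcal L^\dagger(R^\dagger R)=R^\dagger\mathcal L^\dagger R+\mathrm{H.c.}$ Stationarity gives $\kappa_c\|R\|\le\eta\|Y\|$, so $\|R\|=O(\eta^2/\kappa_c)=O(1)$.

We now trace Eq.~\eqref{me3} over the source mode. The Raman term becomes $[a^\dagger b^\dagger,\tr_c(\eta c\varrho)]+\mathrm{H.c.}$, into which we insert
\begin{equation}
\eta c=\lambda-g\,ab-\eta R/K_c.
\end{equation}
The first two terms reproduce Eq.~\eqref{me2}. The last contributes $O(\kappa_c^{-1/2})$ to each Fock-basis element. The limit of $\tr_c\varrho$ obeys Eq.~\eqref{tail} and is stationary under Eq.~\eqref{me2}. By uniqueness it equals $\rss$.

\subsection{Widely different decay rates}
Let $\kappa_a\to\infty$, with no condition on $\kappa_a/\kappa_c$. Equation \eqref{flux} gives $\langle\hat f\rangle\to0$. Since $\varrho$ commutes with $\hat n-\hat m$, its limit in the basis $|n,m,k\rangle$ has the form $\sum_dP_d|0,d,0\rangle\langle0,d,0|$. The limit $p\to0$ of $\rss\otimes|0\rangle\langle0|$ has the same form with weights $w_d$. We must show that $P_d=w_d$.

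First we bound the emission from states with $f\ge2$, which is measured by $X=\langle(\kappa_a\hat n+\kappa_c\hat k)(\hat f-1)\rangle$. Stationarity of $\langle\hat f(\hat f-1)\rangle$ and the Cauchy-Schwarz inequality give
\begin{equation}
X=\mu\,\re\langle\hat fc\rangle\le\mu\sqrt{\langle\hat f\rangle X/\kappa_c}.
\end{equation}
Thus $X\le\mu^2\langle\hat f\rangle/\kappa_c\to0$.

Next we determine the emission from states with one photon. We fix $d\ge0$, put $\eta_d=\eta\sqrt{d+1}$, and define
\begin{gather*}
\alpha_d=\frac{\mu\eta_d}{K_aK_c+\eta_d^2},\qquad\gamma_d=\frac{K_a\alpha_d}{\eta_d},\\
\langle u|=\langle1,d+1,0|-\alpha_d\langle0,d,0|,\\
\langle v|=\langle0,d,1|-\gamma_d\langle0,d,0|.
\end{gather*}
Since $K_aK_c/\eta^2\to s$ and $\kappa_a\mu^2/\eta^2=q^2x^2\to x^2$,
\begin{equation}
\kappa_a|\alpha_d|^2\to\frac{(d+1)x^2}{|s+d+1|^2},\qquad\kappa_c|\gamma_d|^2=O(1).
\label{alphad}
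\end{equation}
The evolution between jumps in Eq.~\eqref{me3} is generated by $G_0-\hat m-\mu c$, where
\begin{equation*}
G_0=-K_a\hat n-K_c\hat k+\eta(a^\dagger b^\dagger c-abc^\dagger)+\mu c^\dagger.
\end{equation*}
Our choice of $\alpha_d$ and $\gamma_d$ ensures that
\begin{align*}
\langle u|G_0&=-K_a\langle u|+\eta_d\langle v|,\\
\langle v|G_0&=-K_c\langle v|-\eta_d\langle u|.
\end{align*}
In the equation of motion for $E=|u\rangle\langle u|+|v\rangle\langle v|$ the terms with $\eta_d$ cancel. Stationarity leaves
\begin{align}
&\kappa_a\langle u|\varrho|u\rangle+\kappa_c\langle v|\varrho|v\rangle=-\re\langle E(\hat m+\mu c)\rangle\nonumber\\
&\qquad+\langle b^\dagger Eb\rangle+\kappa_a\langle a^\dagger Ea\rangle+\kappa_c\langle c^\dagger Ec\rangle.
\label{E}
\end{align}

The operator $E$ is uniformly bounded and satisfies $E\le2(\hat f+|\alpha_d|^2+|\gamma_d|^2)$, so $\langle E^2\rangle\to0$. As $\|\hat m+\mu c\|=O(1)$, the first term on the right of Eq.~\eqref{E} tends to zero. So does the second, because $\langle\hat m\hat f\rangle^2\le\langle\hat m^2\hat f\rangle\langle\hat f\rangle\to0$. By Eq.~\eqref{flux} the last two sum to at most $2X+o(1)$. Hence $\kappa_a\langle u|\varrho|u\rangle\to0$. The triangle inequality and Eq.~\eqref{alphad} then give
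\begin{equation}
\kappa_a\langle1,d+1,0|\varrho|1,d+1,0\rangle\to\frac{(d+1)x^2P_d}{|s+d+1|^2}.
\label{gain}
\end{equation}

Finally, let $\Pi_d$ project onto $m-n=d$. The probability of $m-n\le d$ is stationary, so that
\begin{equation}
\kappa_a\langle\hat n\Pi_d\rangle=\langle\hat m\Pi_{d+1}\rangle.
\end{equation}
The left-hand side differs from that of Eq.~\eqref{gain} by at most $X$. The right-hand side tends to $(d+1)P_{d+1}$. The $P_d$ therefore obey the recursion \eqref{w}. They are normalized, so $P_d=w_d$, and Eq.~\eqref{limit} is proved.

In particular, the three-mode model \eqref{me3} itself has steady states with arbitrarily small $\sigma$ and with an atomic mode arbitrarily close to any Fock state.

\section{Conclusions}
We have found the exact steady state of the atom--photon pair laser, and of the nondegenerate parametric oscillator, with an eliminated source mode and arbitrary decay rates. Pump strength and coupling enter through a single twin state, and the ratio of the rates determines how much of each half is retained. The modes are always entangled, and the two beams are time-reversed copies of each other. The noise reduction of $50\%$ is a feature of equal rates. For unequal rates it can be exceeded precisely under the condition \eqref{crit}, and the optimal limit is Eq.~\eqref{bound}.

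The formulas are exact for Eq.~\eqref{me2}. For the three-mode model we have proved convergence of the steady state in the limit \eqref{limit}; the symmetry of the beams has been shown for Eq.~\eqref{me2} only. Heating of the lower band and incoherent injection are not covered. We have also not estimated the time needed to reach the steady state, which may be long in the bistable regime and near the Fock-state resonances. That time will decide how much of the additional noise reduction an experiment can use.

\begin{thebibliography}{99}
\bibitem{Heidmann87} A. Heidmann \emph{et al.}, Phys. Rev. Lett. \textbf{59}, 2555 (1987).
\bibitem{SR1} T. Salzburger and H. Ritsch, \emph{An atom-photon pair laser}, arXiv:quant-ph/0612055.
\bibitem{SR2} T. Salzburger and H. Ritsch, \emph{Twin stimulated amplification of light and matter waves in an atom-photon pair laser}, arXiv:0712.2956.
\bibitem{Graham84} R. Graham, Phys. Rev. Lett. \textbf{52}, 117 (1984).
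\bibitem{McNeil83} K. J. McNeil and C. W. Gardiner, Phys. Rev. A \textbf{28}, 1560 (1983).
\bibitem{Kheruntsyan00} K. V. Kheruntsyan and K. G. Petrosyan, Phys. Rev. A \textbf{62}, 015801 (2000).
\bibitem{Roberts23} D. Roberts and A. A. Clerk, Phys. Rev. Lett. \textbf{130}, 063601 (2023); arXiv:2208.05451.
\bibitem{Chen26} S. Chen and A. A. Clerk, arXiv:2604.25864.
\bibitem{Lane88} A. S. Lane, M. D. Reid, and D. F. Walls, Phys. Rev. A \textbf{38}, 788 (1988).
\bibitem{Vendromin20} C. Vendromin and M. M. Dignam, arXiv:2012.01523.
\bibitem{Fagnola10} F. Fagnola and V. Umanit\`a, Commun. Math. Phys. \textbf{298}, 523 (2010).
\bibitem{Stannigel12} K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. \textbf{14}, 063014 (2012).
\bibitem{Roberts21} D. Roberts, A. Lingenfelter, and A. A. Clerk, PRX Quantum \textbf{2}, 020336 (2021); arXiv:2011.02148.
\bibitem{Lyapunov} A. M. Chebotarev and F. Fagnola, J. Funct. Anal. \textbf{153}, 382 (1998); F. Fagnola and R. Rebolledo, J. Math. Phys. \textbf{42}, 1296 (2001).
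\bibitem{qn} C. W. Gardiner and P. Zoller, \emph{Quantum Noise}, 3rd ed. (Springer, Berlin, 2004).
\bibitem{Lugiato88} L. A. Lugiato, C. Oldano, C. Fabre, E. Giacobino, and R. J. Horowicz, Nuovo Cimento D \textbf{10}, 959 (1988).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Sec.~16.11.
\bibitem{Loerch15} N. L\"orch and K. Hammerer, arXiv:1502.04112.
\bibitem{Optomech} P. D. Nation, arXiv:1308.4213; N. L\"orch, J. Qian, A. Clerk, F. Marquardt, and K. Hammerer, arXiv:1310.1298; K. B\o rkje, arXiv:1402.5057.
\bibitem{Hillery06} M. Hillery and M. S. Zubairy, Phys. Rev. Lett. \textbf{96}, 050503 (2006).
\bibitem{Peres96} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{Burke56} P. J. Burke, Oper. Res. \textbf{4}, 699 (1956); F. P. Kelly, \emph{Reversibility and Stochastic Networks} (Wiley, Chichester, 1979).
\end{thebibliography}

\end{document}
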